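# Quantum factorization for elliptic Ruijsenaars models of all root systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the quantum Adler–Kostant–Symes scheme of Jurčo and Schupp from the Ruijsenaars model of type A to the elliptic models of all reduced root systems and to the van Diejen model. For generic couplings and for each of the commuting Hamiltonians, the Heisenberg equations are solved by a factorization problem on the elliptic curve. This problem has exactly one solution, both as a power series in time and, on the Hilbert space of a graph, for all complex times. Its classical limit solves the classical models by factorization of an explicit finite matrix.

## 1 Introduction

Two Ruijsenaars particles [1] with relative coordinate $x$ are governed by the operator
$$H=\sigma(\kappa,x)\,t_++\sigma(\kappa,-x)\,t_-,\qquad \sigma(\mu,z)=\frac{\theta'(0)\,\theta(z-\mu)}{\theta(z)\,\theta(-\mu)} .\tag{1}$$
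Here $\theta$ is the odd Jacobi theta function with zero lattice $\Lambda=\mathbb Z+\tau\mathbb Z$, $\kappa$ is a coupling, and $t_\pm$ shift $x$ by $\pm\eta$. Commuting families of such operators exist for every root system [2, 3, 4]. They include van Diejen's model with nine couplings [5].

Jurčo and Schupp [6], building on [7], proved a "Main theorem" for face Hopf algebras. It says that the Hamiltonians commute, that the Heisenberg equations have Lax form, and that they are solved by a factorization $g_-^{-1}g_+=\exp(\mathrm it(m_+-m_-))$. Among the Ruijsenaars models it applies to type A, through the weights of [8]. Its last part is formal, and the equation does not single out the factors: $g_\pm=\exp(\mathrm itm_\pm)$ also satisfy it and leave the Lax matrix fixed.

Chalykh [9] constructed quantum Lax pairs for all root systems. They cover the minuscule and quasi-minuscule Hamiltonians in general, and all Hamiltonians in types A and BC. Classical solution formulas are known in type A [10], for elliptic spin Calogero–Moser systems [11], and for the degenerate Calogero–Moser systems of any root system [12]. We know of no solution by factorization, quantum or classical, for the elliptic Ruijsenaars models of general root systems.

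We give such a solution for all Hamiltonians and prove that it is unique. Lax partners arise by inserting Cherednik operators into a classical Hamiltonian, an idea taken from [13] and [9]. Our new step is to rescale the Cherednik operators before inserting them. Each rescaling removes a different set of poles, and the resulting commuting operators $m_j$ take over the role of $m_\pm$.

### 1.1 Shift operators

Let $R\subset V$ be a reduced irreducible root system with Weyl group $W$, weight lattice $P$ and simple roots $\alpha_1,\dots,\alpha_n$. Let $-\alpha_0$ be the highest root. We treat two cases together:

- **(R)** $R$ is arbitrary and $\Gamma$ is the coweight lattice.
- **(vD)** $R=C_n=\{\pm e_i\pm e_j,\pm2e_i\}$ and $\Gamma=\mathbb Z^n$.

The group $\widehat W=\Gamma\rtimes W$ acts on functions of $x\in V_{\mathbb C}$, with $t_bf(x)=f(x+\eta b)$. The linear part of $w$ is $\bar w$. We write $\mathcal D$ for the algebra of difference operators $\sum f_b(x)t_b$ with meromorphic coefficients, and compute in $\mathcal D\rtimes W$. We put $q^a=e^{2\pi\mathrm i\eta a}$.

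An affine weight $\hat\mu=\mu+k\delta$ has the value $\hat\mu(x)=\langle\mu,x\rangle+k\eta$, so that $t_b\hat\mu=\hat\mu+\langle\mu,b\rangle\delta$. The simple affine roots are $a_i=\alpha_i$ for $i\ge1$ and $a_0=\alpha_0+\delta$, with reflections $s_i$. Reduced words have the form $s_{i_1}\cdots s_{i_r}\pi$ with $\ell(\pi)=0$. For $i\geq1$,
$$\ell(s_it_b)<\ell(t_b)\iff\langle\alpha_i,b\rangle>0,\qquad \ell(t_bs_i)<\ell(t_b)\iff\langle\alpha_i,b\rangle<0 .$$
For dominant $b$ and $w\in W$ one has $\ell(t_bw)=\ell(t_b)+\ell(w)$.

### 1.2 Boltzmann weights

Each node $i$ carries a function $\sigma_i$ and a coupling $\kappa_i$. We take $\sigma_i=\sigma$, with $\kappa_i$ depending only on $|\alpha_i|$, except at the nodes $0,n$ in case (vD). There $\kappa_0,\kappa_n$ are independent and, with the four Jacobi functions $\theta_r$,
$$\sigma_i(\mu,z)=\sum_{r=1}^4g_{ir}\,\frac{\theta'(0)\,\theta_r(z/2-2\mu)}{\theta_r(z/2)\,\theta(-2\mu)} .$$
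Put $\Lambda_\alpha=\frac12\Lambda$ for the long roots in case (vD), and $\Lambda_\alpha=\Lambda$ otherwise. In all cases
$$\sigma_i(-\mu,-z)=-\sigma_i(\mu,z),\quad \sigma_i(\mu+1,z)=\sigma_i(\mu,z),\quad \sigma_i(\mu+\tau,z)=e^{2\pi\mathrm iz}\sigma_i(\mu,z).\tag{2}$$
The poles in $\mu$ are simple and lie at the points $l+k\tau\in\Lambda_{\alpha_i}$, where $l,k$ are real. There
$$\sigma_i(\mu,z)=-\frac{c\,e^{2\pi\mathrm ikz}}{\mu-l-k\tau}+\text{regular},\tag{3}$$
with $c$ independent of $z$.

The dynamical variable is $\xi\in V_{\mathbb C}$, and $\xi_i=\langle\alpha_i^\vee,\xi\rangle$. A *mirror* is a hyperplane $\langle\alpha^\vee,\xi\rangle=l+k\tau\in\Lambda_\alpha$. Note that $l\alpha$ and $k\alpha$ lie in $P$.

Let $\kappa_i^*$ be a zero of $\sigma_i(\kappa_i,\cdot)$, with $\kappa_i^*=\kappa_i$ when $\sigma_i=\sigma$. Define $\rho$, $\rho^*$ and $\gamma$ by
$$\langle\alpha_i^\vee,\rho\rangle=\kappa_i,\quad\langle\alpha_i,\rho^*\rangle=\kappa_i^*\quad(i\ge1),\qquad\langle\alpha_0,\rho^*\rangle+\gamma=\kappa_0^* .$$
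We assume that the couplings are generic in the following sense: $\kappa_i\notin\Lambda_{\alpha_i}$, $\kappa_i^*\notin\Lambda$, every $c\neq0$, $\rho$ lies on no mirror, and $\langle\alpha,\rho^*\rangle\notin\Lambda$ for all roots.

The weights and their normalizing factors are
$$B_i(\xi)=\sigma_i(\kappa_i,a_i)\,s_i-\sigma_i(\xi_i,a_i),\qquad A_i(\xi)=-\sigma_i(\xi_i,\kappa_i^*).$$
They satisfy the Yang–Baxter equations
$$B_i(\xi)B_j(\bar s_i\xi)B_i(\bar s_j\bar s_i\xi)\cdots=B_j(\xi)B_i(\bar s_j\xi)B_j(\bar s_i\bar s_j\xi)\cdots,\tag{4}$$
where the number of factors is the order of $s_is_j$, whenever this is finite. This is due to Komori and Hikami [3]; see also [4, §5] and [9, §6].

By (2) and (3), $U(\mu,z)=\sigma_i(\mu,z)\sigma_i(\mu,-z)$ is even and elliptic in $\mu$, with polar parts independent of $z$. So $U(\kappa_i,z)-U(\xi_i,z)$ does not depend on $z$. Evaluating it at $z=\kappa_i^*$ gives
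$$B_i(\xi)B_i(\bar s_i\xi)=U(\kappa_i,a_i)-U(\xi_i,a_i)=A_i(\xi)A_i(\bar s_i\xi).$$
For a reduced word put $B_w(\xi)=B_{i_1}(\xi)B_{i_2}(\bar s_{i_1}\xi)\cdots\pi$ and $A_w(\xi)=A_{i_1}(\xi)A_{i_2}(\bar s_{i_1}\xi)\cdots$. Then $\hat B_w=B_w/A_w$ satisfies
$$\hat B_{ww'}(\xi)=\hat B_w(\xi)\hat B_{w'}(\bar w^{-1}\xi)\qquad\text{for all }w,w'\in\widehat W.\tag{5}$$
We abbreviate $B^b=B_{t_b}$, $A^b=A_{t_b}$ and $Y^b=\hat B_{t_b}$. The $Y^b$ are the elliptic Cherednik operators, and $Y^bY^{b'}=Y^{b+b'}$.

The weights degenerate at two values:
$$B_i=(1+s_i)\,\sigma_i(\kappa_i,-a_i)\ \text{ at }\xi_i=-\kappa_i,\qquad B_i=\sigma_i(\kappa_i,a_i)(s_i-1)\ \text{ at }\xi_i=\kappa_i.\tag{6}$$
Let $e$ be the symmetrizer of $W$. For dominant $b$, the equation $B^b(-\rho)\,e=H_b\,e$ defines the Hamiltonians $H_b\in\mathcal D$ of [3, 4]. Their span $\mathcal H$ is the commutative algebra of the model.

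## 2 Quantum factorization

Fix a dominant weight $\lambda\ne0$. Let $W'$ be its stabilizer, $e'$ the symmetrizer of $W'$, and $N=|W\lambda|$. For $\mu\in W\lambda$ choose $w_\mu\in W$ with $w_\mu\lambda=\mu$. As in [9], an operator $a$ with $ae'=e'ae'$ defines an $N\times N$ matrix $[a]$ over $\mathcal D$ by
$$w_\mu\,a\,e'=\sum_\nu[a]_{\mu\nu}\,w_\nu e' .$$
The map $a\mapsto[a]$ is multiplicative. The matrix of $e^{2\pi\mathrm i\langle\lambda,x\rangle}$ is
$$X=\operatorname{diag}\big(e^{2\pi\mathrm i\langle\mu,x\rangle}\big)_{\mu\in W\lambda}.$$
Let $\mathbf v$ be the column with all entries $1$.

The spectral parameter enters through the line $\xi(z)=-\rho+z\lambda$. This line meets the mirrors in a discrete set $\Sigma\not\ni0$ of values of $z$. Give a crossing with the mirror $\langle\alpha^\vee,\xi\rangle=l+k\tau$ the *label* $k/\langle\alpha^\vee,\lambda\rangle$. Let $d$ be the least common denominator of the labels.

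We assume that each point of $\Sigma$ has only one label. This holds for generic couplings. It also holds for real $\rho$, when the label is $\operatorname{Im}z/\operatorname{Im}\tau$. For $j\in\mathbb Z$, let $U_j$ be $\mathbb C$ with the points of $\Sigma$ of label different from $j/d$ removed. The sets $U_j$ cover $\mathbb C$.

An operator is called holomorphic on an open set if its coefficients have the form $F(x,z)/G(x)$, with $F$ holomorphic there for all $x$, and $G\ne0$ entire.

**Proposition 2.1.** *For each $H\in\mathcal H$ there are finitely many functions $c_b(\xi)$, constructed in Section 3, for which the matrices*
$$m_j(z)=\Big[\sum_bq^{-j\langle\lambda,b\rangle/d}\,c_b(\xi(z))\,B^b(\xi(z))\Big]\tag{7}$$
*are defined and have the following properties.*

*(a) $m_j$ is holomorphic on $U_j$.*

*(b) $m_j(z+1)=m_j(z)$ and $m_{j+d}(z+\tau)=Xm_j(z)X^{-1}$.*

*(c) $m_0(0)\,\mathbf v=\mathbf vH$.*

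*The Lax matrix $L^b(z)=[B^b(\xi(z))]$ is defined for every $b\in\Gamma$ fixed by $W'$.*

The **factorization problem** asks for invertible matrices $g_j(z)$, holomorphic on $U_j$ and of period $1$, and a diagonal matrix $Z$ independent of $z$, such that
$$g_i^{-1}g_j=\exp\big(\mathrm it(m_j-m_i)\big),\qquad g_{j+d}(z+\tau)=Z\,g_j(z)\,X^{-1},\qquad g_0(0)\,\mathbf v=\mathbf v.\tag{8}$$
The Hamiltonian enters only through the differences $m_j-m_i$. We pose the problem in two settings.

**Formal setting.** No nonzero integer multiple of $\tau$ lies in $\mathbb Z+\eta\mathbb Z$. The unknowns are power series in $t$ over $\mathcal D$, with $g_j=1+O(t)$ and $Z=X+O(t)$.

**Hilbert space setting.** Here $\eta$ is real and $t\in\mathbb C$ is arbitrary. Fix $x_0$ such that $\operatorname{Im}\langle\beta,x_0\rangle\notin\mathbb Z\operatorname{Im}\tau$ whenever $\beta$ is a root or a difference of distinct points of $W\lambda$. Difference operators act on $\ell^2$ of the graph $x_0+\eta\Gamma$. The unknowns have bounded entries and are holomorphic in norm. The spectrum of $Z_\mu$ is required to lie on the circle of radius $e^{-2\pi\operatorname{Im}\langle\mu,x_0\rangle}$, as that of $X_\mu$ does.

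Following [6], the time evolution is $a(t)=e^{-\mathrm itH}a\,e^{\mathrm itH}$, applied entrywise to matrices.

**Theorem 2.2 (Main theorem for root systems).** *Let $H\in\mathcal H$, in case (R) or (vD).*

*(i) The matrices $m_j(z)$ of all Hamiltonians commute with each other and with all $L^b(z)$.*

*(ii) The Heisenberg equations have the Lax form*
$$\mathrm i\,\frac{dL^b}{dt}=[M_j,L^b],\qquad M_j=H-m_j,$$
*and $M_j$ vanishes at $\eta=0$.*

*(iii) In both settings the problem (8) has exactly one solution. It solves the Heisenberg equations:*
$$X(t)=Z,\qquad L^b(z,t)=g_j(z,t)\,L^b(z,0)\,g_j(z,t)^{-1}.$$
*The factors are $g_j=e^{-\mathrm itH}e^{\mathrm itm_j}$, and they satisfy $\mathrm i\,dg_j/dt=M_j(t)g_j$.*

*Proof.* We use the following observation twice.

$(*)$ Let $\eta$ be as in the formal setting; $\eta=0$ is allowed. Let $K(z)$ be a matrix over $\mathcal D$ of period $1$, holomorphic on every $U_j$. If $K(z+\tau)-XK(z)X^{-1}$ is diagonal and independent of $z$, then so is $K$.

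To see this, let $f$ be the coefficient of $t_b$ in $K_{\mu\nu}$. For generic $x$ it is entire in $z$. Unless $p=0$ and $\mu=\nu$, its Fourier coefficients satisfy
$$f_p\,\big(e^{2\pi\mathrm ip\tau}-q^{-\langle\nu,b\rangle}e^{2\pi\mathrm i\langle\mu-\nu,x\rangle}\big)=0 .$$
For $\mu\ne\nu$ the bracket is nonzero at generic $x$. For $\mu=\nu$ and $p\neq0$ it is nonzero by the hypothesis on $\eta$, since $\langle\nu,b\rangle$ is rational. This proves $(*)$.

(i) The operators $B^b=A^bY^b$ commute, and $[\,\cdot\,]$ is multiplicative.

(ii) By (i), $[H,L^b]=[H-m_j,L^b]$. At $\eta=0$ the matrix (7) does not depend on $j$, so it is holomorphic on every $U_j$. By (b) and $(*)$ it is constant and diagonal. By (c) it equals $H$.

(iii) *Boundedness.* Consider the Hilbert space setting. For $z\notin\Sigma$, the coefficients of $H$, $L^b$ and $m_j$ are linear combinations of products of factors $\sigma_i(\cdot\,,a(x))$ with affine roots $a$. These factors have a real period in $a(x)$, and $\operatorname{Im}a(x)$ is constant on the graph and avoids the poles. So the operators are bounded, locally uniformly in $z$. By (a) and the maximum principle, the bound for $m_j$ extends across $\Sigma\cap U_j$. Thus $m_j$ is holomorphic in norm on $U_j$, and all exponentials converge for every $t$.

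*Existence.* Put $g_j=e^{-\mathrm itH}e^{\mathrm itm_j}$ and $Z=X(t)$. The first equation in (8) follows from (i), as in [6]. By (b),
$$g_{j+d}(z+\tau)=e^{-\mathrm itH}Xe^{\mathrm itm_j(z)}X^{-1}=X(t)\,g_j(z)\,X^{-1}.$$
By (c), $g_0(0)\mathbf v=e^{-\mathrm itH}\mathbf v\,e^{\mathrm itH}=\mathbf v$. Each $Z_\mu$ is similar to $X_\mu$, so it has the required spectrum. The formula for $L^b(t)$ follows from (i), and the differential equation follows by differentiation.

*Uniqueness in the formal setting.* Take the lowest order in $t$ at which two solutions differ. Let $K_j$ and $Z_1$ be the differences of the $g_j$ and of $Z$ at that order. The first equation in (8) shows that $K_j=K$ is independent of $j$. The second gives
$$K(z+\tau)-XK(z)X^{-1}=Z_1X^{-1}.$$
By $(*)$, $K$ is constant and diagonal. The third equation gives $K\mathbf v=0$. Hence $K=0$ and $Z_1=0$, a contradiction.

*Uniqueness in the Hilbert space setting.* For two solutions, $K=g_j'g_j^{-1}$ is independent of $j$. It is therefore entire, of period $1$, and $K(z+\tau)Z=Z'K(z)$. Its Fourier coefficients satisfy
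$$K_{p,\mu\nu}\,e^{2\pi\mathrm ip\tau}Z_\nu=Z'_\mu\,K_{p,\mu\nu}.$$
By the choice of $x_0$, the spectra of $e^{2\pi\mathrm ip\tau}Z_\nu$ and $Z'_\mu$ lie on different circles unless $p=0$ and $\mu=\nu$. An intertwiner of bounded operators with disjoint spectra is zero [14]. So $K$ is constant and diagonal, and $K\mathbf v=\mathbf v$ gives $K=1$. Then also $Z'=Z$. ∎

For real $\rho$, the set $U_j$ contains the strip $|\operatorname{Im}z/\operatorname{Im}\tau-j/d|<1/d$. The proof is unchanged if these strips replace the $U_j$. Then (8) is a Riemann–Hilbert problem on a closed chain of $d$ annuli.

## 3 Dynamical operators

It remains to prove Proposition 2.1. The $B^b$ have poles on all mirrors, and we must cancel those with a given label. We first evaluate $Y^{\alpha^\vee}$ on a mirror.

**Lemma 3.1.** *All $\hat B_w$ are regular along every mirror. On the mirror $\langle\alpha^\vee,\xi\rangle=l+k\tau$,*
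$$Y^{\alpha^\vee}=q^k\,e^{-2\pi\mathrm ik\gamma}.$$
*Moreover $B^b$ and $A^b$ are $P$-periodic, and for $\mu\in P$,*
$$B^b(\xi+\tau\mu)=q^{\langle\mu,b\rangle}e^{2\pi\mathrm i\langle\mu,x\rangle}B^b(\xi)\,e^{-2\pi\mathrm i\langle\mu,x\rangle},\qquad A^b(\xi+\tau\mu)=e^{2\pi\mathrm i\gamma\langle\mu,b\rangle}A^b(\xi).\tag{9}$$

*Proof.* Periodicity under $P$ is clear from (2). For $\hat\mu=\mu+k'\delta$ with $\mu\in P$, put
$$E_{\hat\mu}=\exp2\pi\mathrm i\big(\hat\mu(x)-\langle\mu,\rho^*\rangle-k'\gamma\big).$$
Then
$$B_w(\xi+\tau\mu)=e^{2\pi\mathrm i\hat\mu(x)}B_w(\xi)\,e^{-2\pi\mathrm i(w^{-1}\hat\mu)(x)},\qquad \hat B_w(\xi+\tau\mu)=E_{\hat\mu}\,\hat B_w(\xi)\,E_{w^{-1}\hat\mu}^{-1}.\tag{10}$$
For $w=s_i$ this follows from (2) and the definition of $\rho^*,\gamma$. For $w=\pi$ it holds because $\pi$ permutes the $a_i$ and preserves the couplings. Both formulas are multiplicative in $w$. Taking $w=t_b$ and comparing them gives (9).

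By (3), $\hat B_i$ is regular along the mirror $\xi_i=l+k\tau$ and equals $E_{ka_i}$ on it. It is also regular along mirrors not parallel to these. So every $\hat B_w$ is regular along every mirror, and by (5) so is its inverse.

Let $a=wa_i$ be an affine root with linear part $\alpha$. On the given mirror $s_\alpha\xi=\xi-l\alpha-\tau k\alpha$. By (5), and (10) with $\hat\mu=-ka$,
$$\hat B_{s_a}(\xi)=\hat B_w(\xi)\,E_{ka_i}\,\hat B_w(s_\alpha\xi)^{-1}=E_{ka}.$$
Now $t_{\alpha^\vee}=s_{\alpha+\delta}s_\alpha$ and $\langle\alpha^\vee,s_\alpha\xi\rangle=-l-k\tau$. Therefore $Y^{\alpha^\vee}=E_{k(\alpha+\delta)}E_{-k\alpha}=e^{2\pi\mathrm ik(\eta-\gamma)}$. ∎

Let $\mathcal C$ be the commutative algebra of finite sums $\sum f_b(\xi)y^b$, with $b\in\Gamma$ and $f_b$ meromorphic. The group $W$ acts on $\xi$ and $b$ simultaneously. We let $t_b$ act as multiplication by $y^b$.

For a mirror $\Pi$ given by $\langle\alpha^\vee,\xi\rangle=l+k\tau$, put
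$$\zeta=\langle\alpha^\vee,\xi\rangle-l-k\tau,\qquad\varepsilon=e^{2\pi\mathrm ik\gamma}y^{\alpha^\vee}.$$
Let $\mathcal A_\Pi\subset\mathcal C$ be the ring generated by the functions without a pole along $\Pi$, by all $y^b$, and by $(\varepsilon-1)/\zeta$. It does not change when $\alpha$ is replaced by $-\alpha$. Rings of this kind appear in [15], and related residue conditions in [16, 17].

A *symbol* is a $W$-invariant element $h=\sum c_bA^by^b$ with two properties:

- $h$ lies in every $\mathcal A_\Pi$;
- the $c_b$ are periodic under $P+\tau P$ and holomorphic off the mirrors.

**Lemma 3.2.** *For each dominant $b$ there is a symbol $h_b$, independent of $\eta$, with $c_b=1$ and with $c_{b'}=0$ for all other dominant $b'$ such that $\ell(t_{b'})\ge\ell(t_b)$.*

*Proof.* We exchange the roles of $x$ and $\xi$, as in [9]. For $u$ in the orbit $W\rho^*\cup(-W\rho^*)$ put $u_i=\langle\alpha_i,u\rangle$, and define operators on $\mathcal C$ by
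$$D_i(u)=A_i(\xi)\,s_i+\sigma_i(\xi_i,u_i).$$
These satisfy (4) with $u$ in place of $\xi$. Indeed, each relation involves two reflections, which generate a finite group acting faithfully on $\xi$. Since $-\sigma(\xi,u)=\sigma(u,\xi)$, the relation is (4) for the dual root system of rank two. At the end nodes in case (vD), $-\sigma_i(\xi,2u)$ equals $\sigma_i(u,2\xi)$ with new constants $g_{ir}$: both functions of $\xi$ have the same multipliers, and their four residues can be matched.

Define $D_w(u)$ from reduced words in the same way as $B_w$, and put
$$h_b=D_{t_b}(-\rho^*)\cdot1 .$$

*Invariance.* For $i\ge1$, (2) gives $D_i(-\rho^*)=(1+s_i)A_i(s_i\xi)$. If $\langle\alpha_i,b\rangle>0$, a reduced word for $t_b$ begins with $s_i$, so $s_ih_b=h_b$. If $\langle\alpha_i,b\rangle=0$, then $s_it_b=t_bs_i$ and the lengths add. Hence
$$D_{t_b}(-\rho^*)D_i(-\rho^*)=D_i(-\rho^*)D_{t_b}(-s_i\rho^*).$$
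Applying this to $1/(2A_i(s_i\xi))$ again gives $s_ih_b=h_b$.

*Periodicity and mirrors.* For $\mu\in P$ define
$$S_\mu\big(f(\xi)y^b\big)=e^{-2\pi\mathrm i\gamma\langle\mu,b\rangle}f(\xi+\tau\mu)\,y^b .$$
By (9), $S_\mu$ fixes $A^by^b$. Let $\mathcal C(\vartheta)$ consist of the $P$-periodic $f\in\bigcap_\Pi\mathcal A_\Pi$ with $S_\mu f=e^{2\pi\mathrm i\langle\mu,\vartheta\rangle}f$ for all $\mu$.

An element $w\in\widehat W$ maps $\mathcal C(\vartheta)$ to $\mathcal C(w\vartheta)$, where $W$ acts linearly and $t_b\vartheta=\vartheta-\gamma b$. In this action $\pi\rho^*=\rho^*$ and $s_i\rho^*=\rho^*-\kappa_i^*\alpha_i^\vee$ for all $i\ge0$. We claim that
$$D_i(u):\ \mathcal C(\rho^*+\bar s_iu)\longrightarrow\mathcal C(\rho^*+u).\tag{11}$$
By (2), multiplication by $A_i$ adds $\kappa_i^*\alpha_i^\vee$ to $\vartheta$, and multiplication by $\sigma_i(\xi_i,u_i)$ adds $u_i\alpha_i^\vee$. So both terms of $D_i(u)f$ have the required multipliers.

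It remains to check the mirrors $\Pi$ with $\alpha=\alpha_i$. Consider the automorphism
$$r\big(f(\xi)y^b\big)=f(\xi-\zeta\alpha)\,\varepsilon^{-\langle\alpha,b\rangle}y^b .$$
It sends $\zeta$ to $-\zeta$ and $\varepsilon$ to $\varepsilon^{-1}$, so it multiplies $(\varepsilon-1)/\zeta$ by $\varepsilon^{-1}$. Checking the generators shows that $r$ is the identity on $\mathcal A_\Pi/\zeta\mathcal A_\Pi$.

On $P$-periodic elements $r=\bar s_iS_{k\alpha}$. Also $s_0=y^{\alpha_0^\vee}\bar s_0$, and $\langle\alpha_i,\rho^*+\bar s_iu\rangle=\kappa_i^*-\delta_{i0}\gamma-u_i$. For $f\in\mathcal C(\rho^*+\bar s_iu)$ these facts give
$$e^{2\pi\mathrm ik\kappa_i^*}s_if=e^{2\pi\mathrm iku_i}\,\varepsilon^{\delta_{i0}}\,rf .$$
By (3), modulo $\mathcal A_\Pi$,
$$D_i(u)f\equiv c\,e^{2\pi\mathrm iku_i}\,\frac{\varepsilon^{\delta_{i0}}rf-f}{\zeta}\equiv0 .$$
This proves (11). Since $1\in\mathcal C(0)$ and $\bar t_b=1$, we get $h_b\in\mathcal C(0)$. Thus $h_b$ lies in every $\mathcal A_\Pi$, and its coefficients $c_{b'}$ are periodic.

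*Coefficients.* Put $\langle w\rangle=A_w(\xi)\,w$. The product $\langle w\rangle\langle s_i\rangle$ equals $\langle ws_i\rangle$ times a function holomorphic off the mirrors, and this function is $1$ if the length increases. Expanding the product of the $D_i$ gives
$$D_{t_b}(-\rho^*)=\sum_wf_w\langle w\rangle .$$
Here all $f_w$ are holomorphic off the mirrors, $f_{t_b}=1$, and all other $w$ that occur are shorter than $t_b$.

For dominant $b'$ and $w\in W$ the lengths of $t_{b'}$ and $w$ add, so $A_{t_{b'}w}=A^{b'}A_w$. Therefore
$$c_{b'}=\sum_{w\in W}f_{t_{b'}w}A_w .$$
This proves the claims for dominant $b'$.

Finally, $A^{b'}$ has one factor for each inversion of $t_{b'}$. For each root $\alpha$ with $\langle\alpha,b'\rangle>0$, these are $\langle\alpha,b'\rangle$ consecutive affine roots $\alpha+k\delta$. For long roots in case (vD), exactly half of them are conjugate to $a_0$. Hence $A^{wb'}(\xi)=A^{b'}(w^{-1}\xi)$ for $w\in W$. By invariance of $h_b$, all $c_{b'}$ are holomorphic off the mirrors. ∎

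*Proof of Proposition 2.1.* Define algebra homomorphisms on $\mathcal C$ by
$$\Phi_j\big(f(\xi)y^b\big)=q^{-j\langle\lambda,b\rangle/d}f(\xi)\,Y^b(\xi).$$
For a symbol $h$, the operator $\Phi_j(h)$ is the sum in (7). It is holomorphic off the mirrors.

Let $i\geq1$ and $s_if=f$, and suppose that $j=0$ or $s_i\in W'$. Then (5) gives
$$\Phi_j(f)(\xi)\,B_i(\xi)=B_i(\xi)\,\Phi_j(f)(s_i\xi).$$
Take $f=h$ or $f=A^by^b$, and a point off the mirrors with $\xi_i=-\kappa_i$. By (6), $(1-s_i)\,\Phi_j(f)\,(1+s_i)=0$ at this point. On the line $\xi(z)$ this holds for all $s_i\in W'$, so the matrices $m_j$ and $L^b$ are defined.

At $z=0$, for $j=0$ and $f=h$, it holds for all $i\ge1$. So $\Phi_0(h)(-\rho)\,e=H(h)\,e$ with a $W$-invariant $H(h)\in\mathcal D$. Multiplying the definition of $[\,\cdot\,]$ by $e$ on the right gives $m_0(0)\mathbf v=\mathbf vH(h)$.

If $\langle\alpha_i,b\rangle<0$, then $B^b(\xi)$ ends with the factor $B_i(s_i\xi)$. By (6), $B^b(-\rho)\,e=0$. Consequently
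$$H(h)=\sum_{b\ \text{dominant}}c_b(-\rho)\,H_b .$$
By Lemma 3.2 and induction on $\ell(t_b)$, every $H\in\mathcal H$ equals $H(h)$ for some combination $h$ of the $h_b$. We use this $h$ in (7), which proves (c). Part (b) follows from (9).

For (a), let $\Pi$ be a mirror with $k=j\langle\alpha^\vee,\lambda\rangle/d$. By Lemma 3.1, $\Phi_j(\varepsilon)=1$ on $\Pi$. So $\Phi_j((\varepsilon-1)/\zeta)$ is regular along $\Pi$, and hence so is $\Phi_j(h)$.

Now multiply the coefficients of $\Phi_j(h)$ by their denominator in $x$, which is a product of factors $\theta(a(x))$. The resulting functions have poles only along the remaining mirrors. A meromorphic function is holomorphic off its polar divisor, and for $z\in U_j$ the point $\xi(z)$ lies on none of the remaining mirrors. This proves (a). ∎

## 4 Classical limit and examples

At $\eta=0$ the shifts become functions $t_b=e^{\langle b,p\rangle}$ on the phase space $\{(x,p):\langle\alpha,x\rangle\notin\Lambda\}$. The bracket is $\{a,a'\}=\lim\eta^{-1}[a,a']$, and the flow is $\mathrm i\dot a=\{H,a\}$. The differences in (8) have the limit $\eta^{-1}(m_j-m_i)\to(j-i)G$, where
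$$G(z)=-\frac{2\pi\mathrm i}{d}\Big[\sum_b\langle\lambda,b\rangle\,c_bB^b\Big]_{\eta=0}.$$
This is the derivative of the symbol in the direction $\lambda$, as in the classical Adler–Kostant–Symes method. At a point of phase space it is a numerical $N\times N$ matrix.

**Corollary 4.1.** *Let $(x(t),p(t))$ be a classical trajectory of $H\in\mathcal H$, and evaluate $G$ at its initial point. The problem*
$$g_i^{-1}g_j=\exp\big(\mathrm it(j-i)G(z)\big),\qquad g_{j+d}(z+\tau)=Z\,g_j(z)\,X(0)^{-1},$$
*with $g_j$ invertible, holomorphic on $U_j$ and of period $1$, has a solution with $Z=X(t)$ and $L^b(t)=g_jL^b(0)g_j^{-1}$. Every solution with constant diagonal $Z$ yields the same points $\langle\mu,x(t)\rangle\in\mathbb C/\Lambda$, $\mu\in W\lambda$, up to order.*

*Proof.* The proof of Proposition 2.1(a) is valid with $\eta$ as an additional variable. By Theorem 2.2(ii), $N_j=\lim\eta^{-1}M_j$ therefore exists and is holomorphic on $U_j$. The leading terms in $\eta$ of the quantum identities are
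$$\mathrm i\dot L^b=[N_j,L^b],\qquad \mathrm i\dot G=[N_j,G],\qquad N_i-N_j=(j-i)G,$$
$$N_{j+d}(z+\tau)=XN_j(z)X^{-1}+\mathrm i\dot XX^{-1}.$$
Solve $\mathrm i\dot g_j=N_jg_j$ with $g_j=1$ at $t=0$. Then $L^b$ and $G$ evolve by conjugation with $g_j$, and
$$\mathrm i\,\tfrac{d}{dt}(g_i^{-1}g_j)=-(j-i)\,G|_{t=0}\;g_i^{-1}g_j .$$
This gives the first equation. The two sides of the second, with $Z=X(t)$, solve the same linear initial value problem, so they agree.

For another solution $(g',Z')$, the matrix $K=g_j'g_j^{-1}$ is entire, invertible and of period $1$, and $K(z+\tau)X(t)=Z'K(z)$. A nonzero entry $K_{\mu\nu}$ forces $Z'_\mu\in e^{2\pi\mathrm i\tau\mathbb Z}X_\nu(t)$. Since $\det K\neq0$, such entries occur along a permutation. ∎

**Two particles.** For the Hamiltonian (1) take $\lambda$ fundamental, so that $N=2$ and $d=1$. The Lax matrix is
$$L(z)=\begin{pmatrix}\sigma(\kappa,x)\,t_+&-\sigma(z-\kappa,x)\,t_-\\-\sigma(z-\kappa,-x)\,t_+&\sigma(\kappa,-x)\,t_-\end{pmatrix}.$$
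With $L^-=(\wp(\kappa)-\wp(z-\kappa))L^{-1}$ one finds $m_0=L+L^-$ and $m_1=q^{-1/2}L+q^{1/2}L^-$. The first is regular at $z=\kappa$, the second at $z=\kappa+\tau$.

**Van Diejen model.** Take $\lambda=e_1$, so that $N=2n$ and $d=2$. The symbol of the Hamiltonian $H_{e_1}$ contains only $y^{\pm e_i}$ and $y^0$. Hence
$$m_j-m_0=(q^{-j/2}-1)\,L^{e_1}+(q^{j/2}-1)\,L^{-e_1},$$
and $L^{-e_1}$ is a scalar multiple of $(L^{e_1})^{-1}$. The factorization data are thus explicit functions of a single $2n\times2n$ Lax matrix, the one of [9] up to conventions.

**Type $E_8$.** The highest root gives $N=240$ and $d=2$, for all eight independent flows.

We have not treated the twisted reduced root systems, nor the unbounded self-adjoint realizations of the Hamiltonians. The operators in our Hilbert space setting are bounded but in general not self-adjoint.
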